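\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{teo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{os}[lem]{Remark}
\newtheorem*{teoA}{Theorem A}
\newtheorem*{teoB}{Theorem B}
\renewcommand{\proofname}{\normalfont\scshape Proof}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\WN}{W^{2,p}_{\mathcal N}(w)}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{A characterization of the weights for parabolic operators in the half-space with boundary degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}
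\maketitle

\begin{abstract}
\noindent
We consider the degenerate operators
\[
\cL=\sum_{i,j=1}^{n}a_{ij}\,y^{\frac{\alpha_i+\alpha_j}2}D_{ij}+c\,y^{\alpha_n-1}D_y
\]
in a half-space, with the Neumann condition and one exponent for each direction. Among all weights $w(x,y)$ for which the natural Sobolev domain contains the test functions, we determine those for which $\cL$ generates a bounded analytic semigroup with maximal regularity in $L^p(w)$. The answer is a pair of Muckenhoupt conditions, and boundedness of the semigroup already forces them. The same conditions give generation and maximal regularity for coefficients which are measurable in $y$ and have small mean oscillation in $x$.
\end{abstract}

\section{Introduction}

The subject of this paper is the weighted $L^p$ theory of the operators
\begin{equation}\label{defL}
\cL=\sum_{i,j=1}^{n}a_{ij}\,y^{\frac{\alpha_i+\alpha_j}2}D_{ij}+c\,y^{\alpha_n-1}D_y
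\end{equation}
and $D_t-\cL$ in $\R^n_+=\{z=(x,y):x\in\R^N,\ y>0\}$, $n=N+1\ge2$, with the Neumann condition on $y=0$. Here $D_n=D_y$, the matrix $A=(a_{ij})$ is real, symmetric and positive definite, and $c$ is real. The exponents may have either sign. We always assume
\begin{equation}\label{exps}
\alpha_n<2,\qquad \alpha_n-\alpha_i<2\quad(i\le N),
\end{equation}
and we put $\alpha_*=\max\{0,-\alpha_1,\dots,-\alpha_N\}$.

Metafune, Negro and Spina \cite{MNS} treated constant coefficients and $\alpha_1=\dots=\alpha_N$. They proved that $\cL$, on a weighted Sobolev domain, generates a bounded analytic semigroup with maximal regularity in $L^p(y^m\,dz)$ when
\begin{equation}\label{range}
\alpha_*<\frac{m+1}p<\frac c{a_{nn}}+1-\alpha_n .
\end{equation}
We replace $y^m$ by an arbitrary weight and find a necessary and sufficient condition for this conclusion.

Let $1<p<\infty$, $\kappa\in\R$ and $d\mu=y^{\kappa-\alpha_n}dz$. A weight is a measurable function $w$ with $0<w<\infty$ a.e. We set $L^p(w)=L^p(\R^n_+;w\,d\mu)$ and
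\begin{gather*}
Xu=\big(y^{\frac{\alpha_i}2}D_iu\big)_{i\le n},\qquad
\cD u=\Big(\big(y^{\frac{\alpha_i+\alpha_j}2}D_{ij}u\big)_{i,j\le n},\ y^{\alpha_n-1}D_yu\Big),\\
\WN=\{u\in W^{2,1}_{loc}(\R^n_+):\ u,\ Xu,\ \cD u\in L^p(w)\}.
\end{gather*}
For power weights this is the domain of \cite{MNS}. We call $w$ \emph{admissible} if $(1+y^{-\alpha_*})^pw$ is $\mu$-integrable on bounded sets. This says exactly that $\WN$ contains the functions of $C_c^\infty(\overline{\R^n_+})$ which do not depend on $y$ near $y=0$.

A \emph{box} is a product of intervals $J_1\times\dots\times J_N\times(y_0,y_1)$ with
\[
0\le y_0<y_1,\qquad |J_i|=(y_1-y_0)\,y_1^{\frac{\alpha_i-\alpha_n}2}.
\]
Its \emph{size} is $(y_1-y_0)y_1^{-\alpha_n/2}$. If all exponents coincide, boxes are cubes. Writing $\av f_B$ for the $\mu$-average, we say that $w\in A_p$ if
\[
[w]_{A_p}=\sup_B\ \av w_B\,\av{w^{1-p'}}_B^{\,p-1}<\infty,
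\]
where $B$ runs over all boxes. We can now state the main result.

\begin{teoA}
Let $A,c$ be constant, $\kappa=c/a_{nn}$, and let $w$ be admissible. Endow $\cL$ with the domain $\WN$. The following are equivalent.
\begin{itemize}
\item[(a)] $\cL$ generates a bounded $C_0$-semigroup in $L^p(w)$.
\item[(b)] $\cL$ generates a bounded analytic semigroup in $L^p(w)$ which has maximal regularity on $(0,\infty)$.
\item[(c)] $\alpha_*<\kappa+1-\alpha_n$, \ $w\in A_p$ \ and \ $(1+y^{-\alpha_*})^p\,w\in A_p$.
\end{itemize}
When these hold, the homogeneous estimate
\begin{equation}\label{homog}
\|\cD u\|_{L^p(w)}\le C\|\cL u\|_{L^p(w)},\qquad u\in\WN,
\end{equation}
is true if and only if $y^{-p\alpha_*}w\in A_p$.
\end{teoA}

For variable coefficients and a box $B=J\times(y_0,y_1)$, let $A_J(y)$, $c_J(y)$ be the averages of $A(\cdot,y)$, $c(\cdot,y)$ over $J$. Put $\osc(B)=\av{|A-A_J|+|c-c_J|}_B$.

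\begin{teoB}
Let $\kappa$ and $w$ satisfy (c) and let $0<\nu\le1$. There is $\delta>0$ such that the following holds for all measurable $A,c$ with
\begin{equation}\label{ell}
\nu I\le A\le\nu^{-1}I,\qquad |c|\le\nu^{-1},\qquad c\ge\kappa\,a_{nn}.
\end{equation}
\begin{itemize}
\item[(i)] If $\osc(B)\le\delta$ for all boxes of sufficiently small size, then $\cL$ with domain $\WN$ generates an analytic semigroup in $L^p(w)$ with maximal regularity on bounded intervals.
\item[(ii)] If $y^{-p\alpha_*}w\in A_p$ and $\osc(B)\le\delta$ for all boxes, then (b) and \eqref{homog} hold.
\end{itemize}
\end{teoB}

We comment on the conditions. If $w\,d\mu=y^m dz$, then (c) reduces to \eqref{range}. If $\alpha_i\ge0$ for $i\le N$, the two conditions on $w$ coincide. Otherwise the second one reflects the fact that $y^{\alpha_i}D_{ii}u$ is in general of size $y^{\alpha_i}$ near the boundary, even when $\cL u=0$. Theorem A assumes no doubling property of $w$, no growth bound and no integrability of $w^{1-p'}$. On the other hand, we do not treat exponents outside \eqref{exps} or weights which are not admissible, and we prove necessity only for constant coefficients.

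\medskip
The work closest to ours is \cite{MNS}, which follows \cite{MNS-unified} (no mixed derivatives) and \cite{MNS-singular} (all exponents zero). Negro \cite{Negro} added lower order terms and other boundary conditions, again for power weights and two exponents. Kernel bounds for zero exponents are proved in \cite{NS}. For zero exponents, Dong and Phan \cite{DP1,DP2} allow partially BMO coefficients, under structural conditions on the $a_{in}$ and on the drift; the weights in \cite{DP1} are products $w_1(x)w_2(y)$. See also \cite{DPT} for the Dirichlet problem with equal exponents, and \cite{DR,KR} for $\alpha_n=2$. The model for Theorem A is Muckenhoupt's theorem on the maximal function \cite{Muck}.

\medskip
The proof in \cite{MNS} uses Fourier multipliers in $x$. Our weights and coefficients depend on $x$, and we argue differently. Away from the boundary we use the weighted estimates of Dong and Kim \cite{DK}. Near the boundary we approximate $u$ in $L^1$ by affine functions of $x$, in the spirit of Caffarelli \cite{Caff}. A barrier shows that passing from scale $r$ to scale $\theta r$ costs a factor $\theta^{-b}$, where $b$ depends on the exponents. Condition (c) says that the weight gains slightly more. For the converse we test the semigroup on compactly supported approximate solutions. Their error is so small that a failure of doubling for $w$ would reappear at half the scale with twice the mass, which contradicts local integrability.

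\medskip
In Sections 2--6 we take $\alpha_n=0$. Section 2 describes the geometry and the weights. Section 3 contains the boundary estimates and Section 4 the weighted a priori estimate. Generation is proved in Section 5 and necessity in Section 6. Section 7 deals with general $\alpha_n$ and gives examples. The appendices collect the tools from harmonic analysis and the interior estimates.

\bigskip
\noindent\textbf{Notation.} We write $w(E)=\int_Ew\,d\mu$. Integrals and averages in space-time refer to $dt\,d\mu$, unless otherwise stated. The symbol $D^\sigma_{t,x}$ denotes a derivative in the variables $t,x$ only, and $P$ denotes an affine function of $x$.

\section{Boxes and weights}

Let $\alpha_n=0$, $\beta_i=\alpha_i/2$ and $b=\alpha_*$. Then $\beta_n=0$, $\beta_i\ge-b/2$, $0\le b<2$, and \eqref{defL} becomes
\[
L=\sum_{i,j=1}^na_{ij}\,y^{\beta_i+\beta_j}D_{ij}+\frac cyD_y,\qquad d\mu=y^\kappa dz .
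\]
Until the end of Section 5 we assume \eqref{ell} and $b<\kappa+1$. The dilations $\Theta_rz=(r^{1+\beta_i}z_i)_{i\le n}$ satisfy $\cD(u\circ\Theta_r)=r^2(\cD u)\circ\Theta_r$.

For $z\in\overline{\R^n_+}$ and $r>0$ put $l_i(y,r)=r(y+r)^{\beta_i}$ and
\begin{gather*}
B(z,r)=\{z'\in\R^n_+:\ |z_i'-z_i|<l_i(y,r),\ i\le n\},\\
B_r(x)=B((x,0),r),\qquad Q_r(t,x)=(t-r^2,t+r^2)\times B_r(x).
\end{gather*}
We have $l_i(y,r)\approx l_i(y',r)$ if $|y-y'|\le r$, and
\begin{equation}\label{sides}
K^{1-\frac b2}\le \frac{l_i(y,Kr)}{l_i(y,r)}\le K^{1+|\beta_i|},\qquad K\ge1 .
\end{equation}
Hence the sets $B(z,r)$ are comparable to the balls of a quasi-distance. The measure $\mu$ is doubling, because $\mu(B(z,r))\approx(y+r)^\kappa\prod_il_i(y,r)$.

By \eqref{sides}, any product of intervals with $y_1-y_0\approx r$ and $|J_i|\approx ry_1^{\beta_i}$ lies in a box, and also in some $B(z,Cr)$, of comparable size and measure. We may therefore use the sets $B(z,r)$ as boxes, both for $A_p$ and for $\osc$. The properties of $A_p$ and of the maximal operator $\cM$ that we need are listed in Appendix A.

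\begin{lem}\label{weights}
Let $w\in A_p$ and $R\in\{1,\infty\}$. Put $v_1=(1+y^{-b})^pw$ and $v_\infty=y^{-bp}w$. The following are equivalent.
\begin{itemize}
\item[(i)] $v_R\in A_p$.
\item[(ii)] There are $C,\eta>0$ such that, for all $x$, $r\le R$ and $0<\theta\le1$,
\begin{equation}\label{W}
w\big(B_r(x)\cap\{y<\theta r\}\big)\le C\theta^{(b+\eta)p}\,w(B_r(x)).
\end{equation}
\item[(iii)] $\int_{B_r(x)}(r/y)^{bp}\,w\,d\mu\le Cw(B_r(x))$ for all $x$ and $r\le R$.
\end{itemize}
\end{lem}

\begin{proof}
(i)$\Rightarrow$(ii). On $B=B_r(x)$, $r\le R$, we have $v_R\approx y^{-bp}w$. Let $E=B\cap\{y<\theta r\}$, so that $\mu(E)=\theta^{\kappa+1}\mu(B)$. By \eqref{Ap}, for some $\eta>0$,
\[
w(E)\le C(\theta r)^{bp}v_R(E)\le C(\theta r)^{bp}\theta^{\eta p}\,v_R(B\cap\{y>r/2\})\le C\theta^{(b+\eta)p}w(B).
\]
(ii)$\Rightarrow$(iii) follows by summing over dyadic layers.

(iii)$\Rightarrow$(i). Write $v_R=h(y)w$. On $B(z,r)$ with $r\le y/2$, the function $h$ is comparable to a constant. Every other box lies in some $B_r(x)$ of comparable measure. Since $h$ is nonincreasing and $w\in A_p$, it is enough to show $v_R(B_r(x))\le Ch(r)w(B_r(x))$. For $r\le R$ this is (iii). For $r>R=1$, cover $B_r(x)\cap\{y<1\}$, up to a null set, by disjoint boxes $B_1(x')\subset B_{Cr}(x)$. Then apply (iii) to each of them and use doubling.
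\end{proof}

We also need a distance at each scale. Let $\varrho_r$ be the Riemannian distance on $\overline{\R^n_+}$ of the metric $\sum_il_i(y,r)^{-2}dz_i^2$, and let $\cB_r(z,S)=\{z':\varrho_r(z,z')<S\}$. The index is omitted when $r=1$. We have $\varrho_r(\Theta_rz,\Theta_rz')=\varrho(z,z')$ and, by \eqref{sides},
\begin{equation}\label{scales}
2^{1-\frac b2}\varrho_r\le\varrho_{r/2}\le C_1\varrho_r .
\end{equation}
Along a path of $\varrho$-length $S$, the quantity $1+y$ changes by a factor at most $1+S$. This gives, for some $k$,
\[
B(z,s)\subset\cB(z,Cs^{1-\frac b2})\quad(s\le1),\qquad \cB(z,S)\subset B(z,CS^k)\quad(S\ge1).
\]
Thus every doubling measure $m$ grows polynomially on the balls $\cB(z,S)$. In particular
\begin{equation}\label{tails}
\int e^{-\varrho(z,\cdot)}dm\le Cm(B(z,1)),\qquad m(B(z',1))\le Ce^{\varrho(z,z')}m(B(z,1)).
\end{equation}
For the same reason, if $\Lambda\ge1$,
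\begin{equation}\label{defI}
I_\Lambda f(z):=\frac1{\mu(B(z,1))}\int e^{-\Lambda\varrho(z,\cdot)}|f|\,d\mu\le C\cM f(z).
\end{equation}
A volume count with Lebesgue measure shows that $\cB_r(z,S)$ is covered by at most $Ce^S$ balls $\cB_{r/2}(z',1)$ with centres in $\cB_r(z,S)$.

For every $z_0$ there is a smooth function $\tilde\varrho$, independent of $y$ for $y\le1$, such that
\begin{equation}\label{reg}
|\tilde\varrho-\varrho(z_0,\cdot)|\le C,\qquad |D^\sigma\tilde\varrho|\le C_\sigma\prod_i(1+y)^{-\beta_i\sigma_i}\quad(|\sigma|\ge1),
\end{equation}
with constants independent of $z_0$. Indeed, take a partition of unity in $y$ at unit scale, constant for $y\le1$. Multiply its $j$-th function by a partition of unity in $x$ with steps $(1+j)^{\beta_i}$. If $\varphi_k$ are the products and $z_k\in\supp\varphi_k$, then $\tilde\varrho=\sum_k\varrho(z_0,z_k)\varphi_k$ has these properties.

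Finally, we state the interior estimates, which are proved in Appendix B. Let
\[
Z_r(t,z)=(t-r^2,t+r^2)\times\{z':|z_i'-z_i|<ry^{\beta_i},\ i\le n\}.
\]

\begin{lem}\label{interior}
Let $0<r\le y/4$ and write $Z_r=Z_r(t,z)$.
\begin{itemize}
\item[(i)] Let $w\in A_p$. There are $\delta_0>0$, $C_0\ge4$ and $C$, depending on $w$ only through $[w]_{A_p}$, such that if $\osc\le\delta_0$ on all boxes of size at most $C_0r$, then
\[
\big\||u_t|+|\cD u|\big\|_{L^p(Z_r,w)}\le C\|u_t-Lu\|_{L^p(Z_{2r},w)}+Cr^{-2}w(Z_{2r})^{\frac1p}\av{|u|}_{Z_{2r}}
\]
whenever $u,u_t,Xu,\cD u\in L^p(Z_{2r},w)$.
\item[(ii)] Let the coefficients depend only on $y$ and let $v$ be a smooth solution of $v_t=Lv$ in $Z_{2r}$. Then, for $k=0,1$,
\[
|D_t^jD_x^\sigma D_y^kv(t,z)|\le C_{j,\sigma}\,r^{-2j-k}\prod_{i\le N}(ry^{\beta_i})^{-\sigma_i}\,\av{|v|}_{Z_{2r}} .
\]
This remains true if $v$ is only defined in $Z_{2r}\cap\{y'\ge\eps\}$, with $\eps\le y$ and $v_y=0$ on $y'=\eps$. The average is then taken over that set.
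\end{itemize}
\end{lem}

\section{The operator $L$ with coefficients depending only on $y$}

In this section $A=A(y)$ and $c=c(y)$. No constant depends on their smoothness or on the parameter $\eps$ below.

For $0<y\le1$ we have
\begin{equation}\label{Ly}
L(y^{2-b})\ge\nu(2-b)(\kappa+1-b)\,y^{-b},\qquad L(|x|^2)\le Cy^{-b}.
\end{equation}
We can therefore fix $M\ge1$ such that, for $0<y\le h\le1$, the function
\[
\psi_h=|x|^2-t+M(h^{2-b}-y^{2-b})
\]
satisfies $(D_t-L)\psi_h>0$. For $0<d\le1$ put $h(d)=(d^2/2M)^{1/(2-b)}\le d$.

\begin{lem}\label{barrier}
Let $0<\eps<h\le1$ and $G=\{-d^2\le t\le0,\ |x|\le d,\ \eps\le y\le h\}$. Let $g$ be a smooth real solution of $g_t=Lg$ in $G$, with $g_y=0$ on $y=\eps$. If $K>0$ and $g\le P+K\psi_h$ on the faces $t=-d^2$, $|x|=d$, $y=h$, then the same inequality holds in $G$. In particular, for $h=h(d)$,
\begin{equation}\label{half}
|g(0,0,y)|\le\sup_{G\cap\{y=h\}}|g|+\frac12\sup_G|g|,
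\end{equation}
and, if $g\ge0$,
\begin{equation}\label{low}
g(0,0,y)\ge\frac12\inf_{G\cap\{y=h\}}g .
\end{equation}
\end{lem}

\begin{proof}
The function $g-P-K\psi_h$ is a strict subsolution, and its $y$-derivative is positive on $y=\eps$. So its maximum is attained on one of the three faces. For the last assertions apply this to $\pm g$ with $P$ constant. Here we use that $\psi_h\ge0$ in $G$, that $\psi_h\ge d^2$ on the first two faces, and that $\psi_{h(d)}(0,0,y)\le d^2/2$.
\end{proof}

Let $\Omega^\eps_\rho=(-\rho,\rho)^{N+1}\times(\eps,\rho)$, the first variables being $(t,x)$.

\begin{lem}\label{smooth}
Let $0<\eps<1/4$, and let $v$ be a solution of $v_t=Lv$, smooth in the closure of $\Omega^\eps_{3/4}$, with $v_y=0$ on $y=\eps$. Then
\[
|D^\sigma_{t,x}v|+y^{b-1}|D_yD^\sigma_{t,x}v|\le C_\sigma\|v\|_{L^1(\Omega^\eps_{3/4})}\qquad\text{in }\Omega^\eps_{1/4}.
\]
\end{lem}

\begin{proof}
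We may assume that $v$ is real and has norm one. The function $g=D^\sigma_{t,x}v$ solves the same problem. Let $m(\rho)=\sup_{\Omega_\rho^\eps}|g|$. Given $1/2\le\rho<\rho'\le3/4$, put $d=(\rho'-\rho)/2$ and $h=h(d)$.

Lemma \ref{interior}(ii) with $r=dh/4$ gives $|g|\le Cd^{-k}$, for some $k=k(\sigma)$, at all points of $\Omega^\eps_{\rho+d}$ with $y\ge h$. At the points of $\Omega_\rho^\eps$ with $y<h$ we use a translate of \eqref{half}. It follows that
\[
m(\rho)\le\tfrac12m(\rho')+C(\rho'-\rho)^{-k}.
\]
By Lemma \ref{absorb}, $m(1/2)\le C_\sigma$. This holds for every $\sigma$.

Now fix a point of $\Omega^\eps_{1/4}$ and translate it to $(0,0,h)$. Take $d=1/4$ and $P(x)=g(0,0,h)+\nabla_xg(0,0,h)\cdot x$. By the bounds just proved, $|g-P|\le C(|t|+|x|^2)$ on the face $y=h$, and $|g-P|\le C$ in $G$. Lemma \ref{barrier} gives $|g-P|\le C\psi_h$ in $G$. In particular
\[
|g(0,0,y)-g(0,0,h)|\le C(h^{2-b}-y^{2-b}).
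\]
Dividing by $h-y$ and letting $y\uparrow h$, we get $|g_y(0,0,h)|\le Ch^{1-b}$.
\end{proof}

For $Q=Q_r(t,x)$ we define
\[
E(u,Q)=r^{-2}\inf_P\av{|u-P|}_Q .
\]
Fix $\theta_0$ such that $Q_{\theta_0}(0,0)\subset\Omega^0_{1/4}$.

\begin{prop}\label{decay}
Let $Q_r=Q_r(t,x)$ and $u,u_t,\cD u\in L^1(Q_r)$. For $0<\theta\le\theta_0$,
\[
E(u,Q_{\theta r})\le C\theta^{-b}E(u,Q_r)+C_\theta\av{|u_t-Lu|}_{Q_r}.
\]
\end{prop}

\begin{proof}
By scaling and translation let $Q_r=Q_1(0,0)=\Omega_1^0$. We may take $u$ real. Put $f=u_t-Lu$ and $Q_\theta^\eps=Q_\theta\cap\{y>\eps\}$, and define
\[
F_\eps=\|f\|_{L^1(\Omega_1^\eps)}+\eps^\kappa\iint_{(-1,1)^{N+1}}|u_y(t,x,\eps)|\,dt\,dx .
\]
We claim that, for $0<\eps<\theta$,
\begin{equation}\label{claim}
\inf_P\|u-P\|_{L^1(Q_\theta^\eps)}\le C\theta^{2-b}\Big(\int_{Q_\theta}1\Big)\|u\|_{L^1(\Omega_1^\eps)}+CF_\eps .
\end{equation}
Since $u_y/y\in L^1(Q_1)$, the boundary term in $F_\eps$ tends to $0$ along a sequence $\eps\to0$. Therefore \eqref{claim}, applied to $u$ minus an arbitrary affine function of $x$, proves the proposition.

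For fixed $\eps$, both sides of \eqref{claim} are continuous under convergence of $u$ in $W^{1,2}_1(\Omega_1^\eps)$ and under bounded a.e.\ convergence of the coefficients. Mollification preserves \eqref{ell}. So we may assume that $u,A,c$ are smooth on the closure of $\Omega_1^\eps$.

Take $0\le\varphi\le1$ in $C_c^\infty((-1,1)^{N+2})$, with $\varphi=1$ on $\Omega^0_{3/4}$. On $(-1,1)\times(\R/2\mathbb Z)^N\times(\eps,1)$ let $u_1$ be the smooth solution of
\begin{gather*}
(D_t-L)u_1=\varphi f,\qquad D_yu_1=\varphi u_y\ \text{ on }y=\eps,\\
u_1=0\ \text{ on }y=1\text{ and on }t=-1;
\end{gather*}
see \cite[Chapter IV]{LSU}. By the maximum principle $|u_1|\le H$. Here $H$ solves the same problem with right-hand side $f_1\ge|\varphi f|$ and with $-H_y=g_1\ge|\varphi u_y|$ on $y=\eps$. We choose $f_1,g_1$ smooth, zero near $t=-1$, and with $L^1$ norms arbitrarily close to those of $\varphi f$, $\varphi u_y$.

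Let a bar denote integration in $(t,x)$. All terms containing an $x$-derivative integrate to zero and $H\ge0$ at $t=1$. Hence
\[
-a_{nn}\bar H''-\frac cy\bar H'\le\bar f_1,\qquad -\bar H'(\eps)=\bar g_1,\qquad \bar H(1)=0 .
\]
The integrating factor $\rho$, with $\rho'/\rho=c/(a_{nn}y)\ge\kappa/y$, satisfies $\rho(s)/\rho(y)\le(s/y)^\kappa$ for $s\le y$. Thus
\[
-\bar H'(y)\le Cy^{-\kappa}\Big(\eps^\kappa\bar g_1+\int_\eps^1\bar f_1(s)s^\kappa ds\Big).
\]
Since $\int_0^1y^\kappa\int_y^1s^{-\kappa}ds\,dy<\infty$, we obtain $\|u_1\|_{L^1(\Omega_1^\eps)}\le CF_\eps$.

Lemma \ref{smooth} applies to $v=u-u_1$. With $P(x)=v(0,0,\eps)+\nabla_xv(0,0,\eps)\cdot x$ it gives, on $Q_\theta^\eps$,
\[
|v-P|\le C(|t|+|x|^2+y^{2-b})\|v\|_{L^1(\Omega_1^\eps)}\le C\theta^{2-b}\big(\|u\|_{L^1(\Omega_1^\eps)}+F_\eps\big).
\]
This proves \eqref{claim}.
\end{proof}

\section{The a priori estimate}

The coefficients may now depend on $x$ as well. In this section $\|\cdot\|$ is the norm of $L^p(\R;L^p(w))$.

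\begin{teo}\label{apriori}
Let $w\in A_p$ and $0<R<\infty$, and assume \eqref{W} for $r\le R$. There are $\delta,C>0$, depending only on $N,p,\nu,\kappa,\beta_i,[w]_{A_p}$ and the constants in \eqref{W}, with the following property. If $\osc\le\delta$ on all boxes of size at most $R$, then
\begin{equation}\label{main}
\lambda\|u\|+\sqrt\lambda\,\|Xu\|+\|u_t\|+\|\cD u\|\le C\|(D_t+\lambda-L)u\|+CR^{-2}\|u\|
\end{equation}
for all $\lambda\ge0$ and $u\in W^{1,p}(\R;L^p(w))\cap L^p(\R;\WN)$.
\end{teo}

\begin{proof}
We first take $\lambda=0$. Choose $s>1$ such that $\cM_sg=(\cM|g|^s)^{1/s}$ is bounded for $\|\cdot\|$. Put
\[
f=u_t-Lu,\qquad g=|f|+\delta^{1/s'}|\cD u| .
\]

\emph{Step 1. Summation over the boundary cylinders.} Let $r\le R$ and $Q_r=Q_r(t,x)$. Let $\bar L$ be obtained by averaging the coefficients in $x$ over the base of $B_r(x)$. These averages satisfy \eqref{ell}. By H\"older's inequality $\av{|u_t-\bar Lu|}_{Q_r}\le C\av{g^s}_{Q_r}^{1/s}$. Proposition \ref{decay} for $\bar L$ then gives
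\begin{equation}\label{onestep}
E(u,Q_{\theta r})\le C\theta^{-b}E(u,Q_r)+C_\theta\av{g^s}^{1/s}_{Q_r},\qquad\theta\le\theta_0.
\end{equation}

Fix $C_*$ with $C_*^{1-b/2}\ge3$, and for $Q=Q_r(t,x)$ let $Q^*=Q_{C_*r}(t,x)$. Let $\mathcal G_r$ be a tiling of the slab $\{0<y<r\}$ by cylinders $Q_r(t,x)$. Define
\[
E_r=\sum_{Q\in\mathcal G_r}E(u,Q^*)\,1_Q,\qquad G_r=\sum_{Q\in\mathcal G_r}\big(\inf_Q\cM_sg\big)1_Q .
\]
Let $\theta\le\theta_0/C_*$. If $Q_{\theta r}(t',x')\in\mathcal G_{\theta r}$ meets $Q\in\mathcal G_r$, then $Q_r(t',x')\subset Q^*$. Applying \eqref{onestep} at $(t',x')$, with $C_*\theta$ in place of $\theta$, we obtain
\[
E_{\theta r}\le\big(C\theta^{-b}E_r+C_\theta G_r\big)1_{\{y<\theta r\}} .
\]
The function $E_r$ is constant on each $Q\in\mathcal G_r$. So \eqref{W} gives $\|E_r1_{\{y<\theta r\}}\|\le C\theta^{b+\eta}\|E_r\|$. Also $w(Q)\le Cw(Q\cap\{y>r/2\})$ by \eqref{Ap}. Hence
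\[
\|E_{\theta r}\|\le C\theta^\eta\|E_r\|+C_\theta\|1_{\{r/2<y<r\}}\cM_sg\| .
\]
Fix $\theta$ so that $C\theta^\eta\le1/2$, and put $r_j=\theta^jR$. The layers $\{r_j/2<y<r_j\}$ are disjoint, and $E_R\le CR^{-2}\cM u$. Taking $\ell^p$ norms in $j$, we get
\begin{equation}\label{sum}
\sum_{j\ge0}\ \sum_{Q\in\mathcal G_{r_j}}E(u,Q^*)^p\,w(Q)\le C\|g\|^p+CR^{-2p}\|u\|^p .
\end{equation}

\emph{Step 2. The interior cylinders.} Cover $\R\times\R^n_+$ by cylinders $Z_r(t,z)$, with $r=\min\{y,R\}/C_0$, such that the $Z_{2r}(t,z)$ have bounded overlap. To do so, slice the half-space into layers of thickness comparable to $r$ and use a lattice in each layer.

If the centre has $y\ge R$, we apply Lemma \ref{interior}(i) to $u$. By the $A_p$ condition, the last term there is at most $CR^{-2}\|u\|_{L^p(Z_{2r},w)}$.

If $r_{j+1}\le y<r_j$, the centre lies in the closure of some $Q\in\mathcal G_{r_j}$. Then $Z_{2r}\subset Q^*$, and these sets have comparable measures. We apply Lemma \ref{interior}(i) to $u-P$ and take the infimum over $P$. Since $\cD P=0$, the last term is at most $Cw(Q)^{1/p}E(u,Q^*)$. Each $Q$ is used a bounded number of times.

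Summing the $p$-th powers and using \eqref{sum}, we find
\[
\|u_t\|+\|\cD u\|\le C\|f\|+C\delta^{1/s'}\|\cD u\|+CR^{-2}\|u\|.
\]
For small $\delta$ this is \eqref{main} with $\lambda=0$.

\emph{Step 3. The case $\lambda>0$.} We use Agmon's device \cite{Agmon}. Add a tangential variable $x_0$ with exponent $\beta_0=0$. The operator $L+D_{x_0x_0}$ and the weight $w$ satisfy the hypotheses in one more dimension, with the same $b$. Apply the estimate just proved to $u(t,z)e^{i\sqrt\lambda x_0}\phi(x_0/T)$, where $0\ne\phi\in C_c^\infty(\R)$. Dividing by $T^{1/p}$ and letting $T\to\infty$ gives \eqref{main}.
\end{proof}

\section{The operator $L$ in $L^p(w)$}

\subsection{The Cauchy problem for constant coefficients}

In this subsection $A,c$ are constant, $\gamma=a_{nn}$ and $\kappa=c/\gamma$. We write
\begin{equation}\label{split}
L=L_x+2YD_y+\gamma L_y,\qquad Y=\sum_{i\le N}a_{in}y^{\beta_i}D_i,\qquad L_y=D_{yy}+\frac\kappa yD_y,
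\end{equation}
where $L_x$ collects the terms with $i,j\le N$.

\begin{lem}\label{exist}
For $f\in C_c^\infty(\R^n_+)$ there is a smooth solution of $u_t=Lu$, $u(0)=f$, in $[0,\infty)\times\R^n_+$, nonnegative if $f\ge0$, with the following properties. For every $\Lambda>0$ there are $\omega,C$, independent of $f$ and $z_0$, such that
\begin{equation}\label{sup}
|u(t,z)|\le Ce^{\omega t-\Lambda\varrho(z_0,z)}\sup\big(e^{\Lambda\varrho(z_0,\cdot)}|f|\big).
\end{equation}
Moreover, each $v=D^\sigma_{t,x}u$ satisfies
\begin{equation}\label{class}
|v|+\frac{|Xv|+|\cD v|}{1+y^{-b}}\le C_{f,\sigma,\Lambda}\,e^{\omega t-\Lambda\varrho(0,z)} .
\end{equation}
\end{lem}

\begin{proof}
Let $\Psi=\exp(-\Lambda\tilde\varrho-\phi(y))$, with $\tilde\varrho$ as in \eqref{reg}. We take $\phi$ smooth in $(0,\infty)$, constant for $y\ge1$, and equal to $Ky^{2-b}$ near $0$. Then
\[
L\Psi/\Psi\le C_\Lambda(1+y^{-b})-L\phi+C(\phi')^2 .
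\]
Near $0$ we have $(\phi')^2=o(y^{-b})$. By \eqref{Ly}, for large $K$ the right-hand side is negative near $0$. It is bounded elsewhere. Thus $L\Psi\le\omega\Psi$, and $\Psi_y<0$ for small $y$.

For small $\eps$, let $u^\eps$ be the bounded smooth solution in the slab $\eps<y<1/\eps$ with initial value $f$, with $u^\eps_y=0$ on $y=\eps$ and $u^\eps=0$ on $y=1/\eps$ \cite[Chapter IV]{LSU}. Comparison with $e^{\omega t}\Psi$ gives \eqref{sup} for $u^\eps$. It also bounds $D_t^jD_x^\sigma u^\eps$, which is the solution with initial value $L^jD_x^\sigma f$. By interior elliptic estimates for $LD_t^ju^\eps=D_t^{j+1}u^\eps$, a subsequence converges locally, with all derivatives, to a solution $u$. The same estimates, after the rescaling $x_i\mapsto y^{-\beta_i}x_i$, give \eqref{class} on any set $y\ge\eta>0$.

Choose $\eta$ such that $f=0$ for $y\le4\eta$. In $y<4\eta$ the function $u^\eps$ extends smoothly by zero to $t<0$. A rescaled Lemma \ref{smooth} gives $|v_y|\le Cy^{1-b}e^{\omega t-\Lambda\varrho(0,z)}$ for $y<\eta$. This bounds $v_y/y$ and $y^{\beta_i}D_iv_y$ as required. The bound for $v_{yy}$ follows from the equation.
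\end{proof}

From now on $u$ denotes this solution, and $u^\eps$ the approximations that converge to it.

\begin{lem}\label{point}
We have $\int u(t)\,d\mu=\int f\,d\mu$. Moreover, there is $S_0$ with the following property. Suppose that $1\le t\le2$, or that $0\le t\le2$ and $\varrho(z,\supp f)\ge S_0$. Then, for every $\Lambda$, at the point $(t,z)$,
\begin{align*}
|D^\sigma_{t,x}u|+y^{b-1}|D_yD^\sigma_{t,x}u|&\le C_{\sigma,\Lambda}\,I_\Lambda f(z)&&\text{if }y\le1,\\
|u|+|u_t|+|Xu|&\le C_\Lambda\, I_\Lambda f(z)&&\text{if }y\ge1 .
\end{align*}
\end{lem}

\begin{proof}
We identify the adjoint by means of a shear of the type used in \cite[Section 3]{Negro}. Let
\[
\Gamma(x,y)=\Big(\Big(x_i-\frac{2a_{in}}{\gamma(1+\beta_i)}\,y^{1+\beta_i}\Big)_{i\le N},\ y\Big),\qquad \tilde L=L_x-2YD_y+\gamma L_y .
\]
The map $\Gamma$ preserves $\mu$. Since $|y^{1+\beta_i}-y'^{1+\beta_i}|\le C(1+y)^{\beta_i}$ for $|y-y'|\le1$, we have
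\begin{equation}\label{quasi}
\varrho(\Gamma^{\pm1}z,\Gamma^{\pm1}z')\le C(1+\varrho(z,z')).
\end{equation}
Also $(\gamma D_y+2Y)(V\circ\Gamma)=\gamma V_y\circ\Gamma$. Let $U,V$ and their $x$-derivatives satisfy the bounds \eqref{class} at a fixed time. Two integrations by parts give
\begin{align*}
\int(2YU_y+\gamma L_yU)\,(V\circ\Gamma)\,d\mu&=-\gamma\int U_y\,(V_y\circ\Gamma)\,d\mu\\
&=\int U\,\big((\gamma L_yV-2YV_y)\circ\Gamma\big)\,d\mu .
\end{align*}
The boundary terms are $O(y^{\kappa+1-b})$ and vanish. Therefore
\[
\int LU\,(V\circ\Gamma)\,d\mu=\int U\,((\tilde LV)\circ\Gamma)\,d\mu.
\]
The computation is also valid for $V=1$, which proves the first assertion.

Let $g\in C_c^\infty(\R^n_+)$ be supported in $\cB(z,S_0)$, with $|g|\le1$. Let $\tilde u$ be given by Lemma \ref{exist} for $\tilde L$ and the initial value $g\circ\Gamma^{-1}$. The identity above gives $\int u(t)g\,d\mu=\int f\,(\tilde u(t)\circ\Gamma)\,d\mu$. By \eqref{sup} and \eqref{quasi}, $|\tilde u(t)\circ\Gamma|\le C_\Lambda e^{-\Lambda\varrho(z,\cdot)}$ for $t\le3$ and every $\Lambda$. Hence
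\[
\int_{\cB(z,S_0)}|u(t)|\,d\mu\le C_\Lambda\,\mu(B(z,1))\,I_\Lambda f(z),\qquad0\le t\le3 .
\]
For $y\ge1/4$ we now use Lemma \ref{interior}(ii) with $r=1/16$. For $y<1/4$ we apply Lemma \ref{smooth} to $u^\eps$ and let $\eps\to0$. We choose $S_0$ so that $\cB(z,S_0)$ contains the spatial part of the cylinders used. If $f=0$ on this ball, $u^\eps$ and $u$ extend there smoothly by zero to $t<0$, so that small times are covered too.
\end{proof}

Fix $S_1\ge2$ such that $B(z,1)\subset\cB(z,S_1)$ for all $z$.

\begin{lem}\label{lower}
Let $B=B(z_0,1)$ and $0\le f\in C_c^\infty(B)$, with $\av f_B=1$. Then $u(2,\cdot)\ge1/C$ on $\cB(z_0,S_1)$, with $C$ independent of $z_0$ and $f$.
\end{lem}

\begin{proof}
By \eqref{tails}, $I_{\Lambda+1}f\le C_\Lambda e^{-\Lambda\varrho(z_0,\cdot)}$. So Lemma \ref{point} gives
\[
0\le u(1,\cdot)\le Ce^{-2\varrho(z_0,\cdot)},\qquad\int u(1)\,d\mu=\mu(B).
\]
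We can fix $S$ large and then $\eta$ small, independently of $z_0$ and $f$, so that $\cB(z_0,S)\cap\{y>\eta\}$ carries at least half of this mass. Then $u(1,z_1)\ge1/C$ at some point $z_1$ of this set.

Let $h=h(1/2)$ and let $S'$ be a large constant. In the variables $(1+y_0)^{-\beta_i}x_i$, $y$, the equation is uniformly parabolic on any box of bounded sides around $z_0$ which stays at a fixed distance from $y=0$. The Harnack inequality \cite{KS} gives $u\ge1/C$ on $[7/4,2]\times(\cB(z_0,S')\cap\{y\ge h\})$. For small $\eps$ the same is true for $u^\eps$, with a larger $C$. At the points with $y<h$ we apply \eqref{low} to $u^\eps$, with $d=1/2$, and let $\eps\to0$.
\end{proof}

\subsection{Generation and maximal regularity}

\begin{teo}\label{genB}
Theorem B holds when $\alpha_n=0$.
\end{teo}

\begin{proof}
(i) By Lemma \ref{weights}, Theorem \ref{apriori} applies with some $R\le1$ and with $\delta$ independent of $R$. For $\lambda\ge\lambda_0=2CR^{-2}$ the last term of \eqref{main} can be absorbed. Take $u=e^{i\tau t}\phi(t/T)v(z)$, with $0\ne\phi\in C_c^\infty(\R)$, and let $T\to\infty$. For $v\in\WN$, $\lambda\ge\lambda_0$ and $\tau\in\R$ we get, with norms in $L^p(w)$,
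\begin{equation}\label{res}
|\lambda+i\tau|\,\|v\|+\sqrt\lambda\,\|Xv\|+\|\cD v\|\le C\|(\lambda+i\tau-L)v\| .
\end{equation}
Let $L_0$ be the operator with $A=I$ and $c=\kappa$. After decreasing $\nu$ at the outset, all the operators $(1-s)L_0+sL$, $0\le s\le1$, satisfy our hypotheses. So \eqref{res} holds uniformly for them.

Let $f\in C_c^\infty(\R^n_+)$, and let $u$ be given by Lemma \ref{exist} for $L_0$. The measure $(1+y^{-b})^pw\,d\mu$ is doubling. By \eqref{class} with $\Lambda=1$ and \eqref{tails}, $u\in C^1([0,\infty);\WN)$, with norm $O(e^{\omega t})$. For $\lambda>\omega$, the function $\int_0^\infty e^{-\lambda t}u(t)\,dt$ belongs to $\WN$ and solves $(\lambda-L_0)v=f$.

Thus $\lambda-L_0$ has dense range. The space $\WN$ is complete, because $L^p(w)\subset L^1_{loc}$, so the range is closed by \eqref{res}. By the method of continuity, $\lambda+i\tau-L$ is invertible for all $\lambda\ge\lambda_0$ and $\tau\in\R$. Then \eqref{res} shows that $L$ generates an analytic semigroup.

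For $\lambda>\lambda_0$ the semigroup generated by $L-\lambda$ is exponentially stable. For $F\in C_c^\infty((0,\infty);\WN)$ we may therefore apply \eqref{main} to $\int_0^te^{(t-s)(L-\lambda)}F(s)\,ds$, extended by zero to $t<0$. This gives maximal regularity for $L-\lambda$ on $(0,\infty)$, and hence for $L$ on bounded intervals.

(ii) Now \eqref{W} holds for all $r$, and we can let $R\to\infty$. All the preceding estimates then hold for $\lambda>0$ with a fixed constant. In particular the semigroup is bounded analytic. Letting $\lambda\to0$ gives \eqref{homog} and maximal regularity on $(0,\infty)$.
\end{proof}

\begin{teo}\label{genA}
Let $\alpha_n=0$. In Theorem A, (c) implies (b). If also $y^{-bp}w\in A_p$, then \eqref{homog} holds.
\end{teo}

\begin{proof}
The second assertion is contained in Theorem \ref{genB}. By the same theorem, $L$ generates an analytic semigroup. For $f\in C_c^\infty(\R^n_+)$ the solution of Lemma \ref{exist} belongs to $C^1([0,\infty);\WN)$, so it equals $e^{tL}f$. By \eqref{class} the same is true of its dilates $u(r^2t,\Theta_rz)$, with initial value $f\circ\Theta_r$. Lemma \ref{point} at $t=1$, \eqref{defI} and scaling give
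\[
|e^{tL}f|+|tLe^{tL}f|\le C\cM f,\qquad t>0 .
\]
So the semigroup is bounded analytic. By \eqref{FS} and Theorem \ref{Weis} it has maximal regularity on $(0,\infty)$.
\end{proof}

\section{Necessity of the conditions}

In this section $\alpha_n=0$, the coefficients are constant, $\kappa=c/\gamma$ is any real number and $w$ is admissible. We assume that $L$ with domain $\WN$ generates a $C_0$-semigroup with $\|e^{tL}\|\le M_0$. By Duhamel's formula, every $U\in C^1([0,2];\WN)$ satisfies
\begin{equation}\label{Duh}
\|U(2)\|_{L^p(w)}\le M_0\|U(0)\|_{L^p(w)}+M_0\int_0^2\|U_t-LU\|_{L^p(w)}\,dt .
\end{equation}
The weights $w\circ\Theta_r$ satisfy the same assumptions, with the same $M_0$. So it suffices to prove at scale $r=1$ any inequality whose constants depend on $w$ only through $M_0$.

Put $m_r(z,S)=w(\cB_r(z,S))$. These numbers are finite and positive. The next lemma replaces a growth condition on $w$. Its proof is a point selection argument, akin to the doubling lemma of \cite{PQS}.

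\begin{lem}\label{doubling}
Let $\tau\in\{0,4\}$. Suppose that there is $K\ge1$ such that, for every $\Lambda>0$,
\begin{equation}\label{key}
m_r(z,2)\le Km_r(z,1)+C_\Lambda e^{-\Lambda S}m_r(z,S)\qquad\text{if }S\ge2,\ y\ge\tau Sr .
\end{equation}
Then there is $H\ge2$ such that $m_r(z,2)\le2Km_r(z,1)$ whenever $y\ge\tau Hr$.
\end{lem}

\begin{proof}
Call $(z,r)$ bad if $m_r(z,2)>2Km_r(z,1)$. Let $(z,r)$ be bad, with $y\ge2\tau Sr$. By \eqref{key}, $m_r(z,S)\ge(2C_\Lambda)^{-1}e^{\Lambda S}m_r(z,2)$. By the covering property of Section 2, some $z'\in\cB_r(z,S)$ satisfies
\[
m_{r/2}(z',1)\ge(CC_\Lambda)^{-1}e^{(\Lambda-1)S}m_r(z,2).
\]
We fix $\Lambda$ and then $S$, independently of $(z,r)$, so that
\[
(CC_\Lambda)^{-1}e^{(\Lambda-1)S}\ge2(2K)^{C_1S+1}.
\]
By \eqref{scales} there are points $z'=z^0,z^1,\dots,z^k=z$ in $\cB_r(z,S)$ with $1\le k\le C_1S+1$ and $\varrho_{r/2}(z^{j-1},z^j)\le1$. Then $m_{r/2}(z^j,2)\ge m_{r/2}(z^{j-1},1)$. As long as none of $(z^1,r/2),\dots,(z^j,r/2)$ is bad, we get
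\[
m_{r/2}(z^j,1)\ge(2K)^{-j}m_{r/2}(z',1)\ge2m_r(z,2).
\]
This is impossible for $j=k$, since $\cB_{r/2}(z,1)\subset\cB_r(z,2)$. If $z''$ is the first of these points for which $(z'',r/2)$ is bad, then
\[
m_{r/2}(z'',2)\ge2m_r(z,2),\qquad\varrho_r(z,z'')<S,\qquad y''\ge2\tau S\,\frac r2 .
\]
We can therefore iterate. We obtain points $z_j$ with $m_{2^{-j}r}(z_j,2)\ge2^jm_r(z,2)$ and, by \eqref{scales}, $\varrho_r(z_j,z_{j+1})\le2^{-j(1-b/2)}S$. All the balls $\cB_{2^{-j}r}(z_j,2)$ lie in one bounded set, which has finite $w$-measure. This contradiction proves the lemma with $H=2S$.
\end{proof}

\subsection{The case $b<\kappa+1$}

Cutting off a function in $x$ produces errors of size $y^{-b}$. The following lemma makes them bounded.

\begin{lem}\label{corr}
Let $g$ be smooth in $[0,2]\times\R^N\times(0,1]$, with $|D^\sigma_{t,x}g|\le C_\sigma y^{-b}$ for all $\sigma$. There is a function $V$, smooth for $y>0$ and zero for $y\ge1$, such that for $y\le1$
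\[
|D^\sigma_{t,x}D_y^kV|\le C'_\sigma y^{2-b-k}\quad(k\le2),\qquad|g+V_t-LV|\le C' .
\]
The new constants depend only on $L$ and the $C_\sigma$. The function $V(t,x,\cdot)$ vanishes if all $D^\sigma_{t,x}g(t,x,\cdot)$ do, and $V$ does not depend on $t$ if $g$ does not.
\end{lem}

\begin{proof}
Let $Jg=\gamma^{-1}\int_0^y\rho^{-\kappa}\int_0^\rho g(t,x,s)s^\kappa ds\,d\rho$, so that $\gamma L_yJg=g$. Define $g_0=g$ and
\[
g_{j+1}=g_j+(D_t-L)Jg_j=(D_t-L_x-2YD_y)Jg_j .
\]
Suppose that all $D^\sigma_{t,x}g_j$ are $O(y^a)$, with $a\ge-b>-\kappa-1$. Then $D^\sigma_{t,x}D_y^kJg_j=O(y^{a+2-k})$ for $k\le2$, and so $D^\sigma_{t,x}g_{j+1}=O(y^{a+1-b/2})$. Since $b<2$, some $g_m$ is bounded. Take $V=\chi(y)\sum_{j<m}Jg_j$, where $\chi\in C_c^\infty([0,1))$ equals $1$ near $0$.
\end{proof}

\begin{prop}\label{necw}
If $b<\kappa+1$, then $w\in A_p$ and $(1+y^{-b})^pw\in A_p$. If \eqref{homog} holds, then also $y^{-bp}w\in A_p$.
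\end{prop}

\begin{proof}
\emph{Step 1. A test function.} Let $B=B(z_0,1)$, $f$ and $u$ be as in Lemma \ref{lower}, and let $S$ be large. Composing $\tilde\varrho$ with a cut-off, we get a function $\varphi$ equal to $1$ on $\cB(z_0,S-C)$ and supported in $\cB(z_0,S-2)$. It is independent of $y$ for $y\le1$, and its derivatives satisfy the bounds in \eqref{reg}. Put
\[
g=(D_t-L)(\varphi u)=-uL\varphi-2AX\varphi\cdot Xu .
\]
By Lemma \ref{point}, for $0\le t\le2$ and every $\Lambda$,
\[
|g|\le C_\Lambda e^{-\Lambda S}\quad(y\ge1),\qquad|D^\sigma_{t,x}g|\le C_{\sigma,\Lambda}e^{-\Lambda S}y^{-b}\quad(y\le1).
\]
Moreover $g$ vanishes to infinite order at $t=0$. Apply Lemma \ref{corr} to $e^{\Lambda S}g$ and put $U=\varphi u+e^{-\Lambda S}V$. Then $U$ is supported in $\cB(z_0,S)$, and
\[
U(0)=f,\qquad U(2)\ge1/C\ \text{ on }\cB(z_0,S_1),\qquad|U_t-LU|\le C_\Lambda e^{-\Lambda S}.
\]
The functions $U,XU,\cD U$ and their time derivatives are $O(1+y^{-b})$. Since $w$ is admissible, $U\in C^1([0,2];\WN)$. From \eqref{Duh} we obtain
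\begin{equation}\label{test}
w(\cB(z_0,S_1))\le C\int f^pw\,d\mu+C_\Lambda e^{-\Lambda S}\,w(\cB(z_0,S)),
\end{equation}
where $C$ does not depend on $\Lambda$ or $S$.

\emph{Step 2. $w\in A_p$.} Choose $f\le C$ supported in $B\cap\cB(z_0,1)$. Then \eqref{test} and scaling give \eqref{key} with $\tau=0$; bounded values of $S$ are covered by enlarging $C_\Lambda$. By Lemma \ref{doubling}, $m_r(z,2)\le2Km_r(z,1)$ for all $z$ and $r$. Covering and chaining as in that lemma, we get
\[
m_1(z_0,S)\le Ce^S(2K)^{S+1}m_1(z_0,1).
\]
So for large $\Lambda$ the last term of \eqref{test} tends to $0$ as $S\to\infty$. Consequently
\[
w(B)\,\av f_B^p\le C\int_Bf^pw\,d\mu
\]
for $0\le f\in C_c^\infty(B)$. By dominated convergence this extends to all bounded $f\ge0$. Take $f=\min\{w^{1-p'},k\}$, for which $f^pw\le f$, and let $k\to\infty$. This gives $\av w_B\av{w^{1-p'}}_B^{p-1}\le C$. By scaling, $w\in A_p$.

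\emph{Step 3. The second condition.} We may assume $b>0$ and $2\beta_1=-b$. The space $\WN$ is now known to be complete, and it is also complete in the graph norm. Hence
\begin{equation}\label{graph}
\|\cD v\|_{L^p(w)}\le C\big(\|Lv\|_{L^p(w)}+\|v\|_{L^p(w)}\big),\qquad v\in\WN .
\end{equation}
Let $U_0=\phi(x)\chi(y)$. Here $\phi\in C_c^\infty((-1,1)^N)$ equals $x_1^2$ near $0$, and $\chi\in C_c^\infty([0,2))$ equals $1$ on $[0,1]$. Apply Lemma \ref{corr} to $g=-LU_0$ and put $U=U_0+V$. Then $U\in\WN$ is supported in $B_2(0)$, the functions $U$ and $LU$ are bounded, and $D_{11}U\ge1$ on $B_\theta(0)$ for some $\theta>0$. Inserting the translates of $U\circ\Theta_{1/r}$ in \eqref{graph} gives
\[
\int_{B_{\theta r}(x)}(r/y)^{bp}\,w\,d\mu\le C(1+r^{2p})\,w(B_{2r}(x)).
\]
Since $w$ is doubling, this yields Lemma \ref{weights}(iii) with $R=1$. Under \eqref{homog} the term $r^{2p}$ is absent, and we get the same with $R=\infty$.
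\end{proof}

\subsection{The case $b\ge\kappa+1$}

\begin{prop}\label{necc}
The assumptions of this section cannot hold if $b\ge\kappa+1$.
\end{prop}

\begin{proof}
After dividing $L$ by $\gamma$ we may suppose $\gamma=1$. We prove two incompatible bounds for the measure of
\[
F_r=\{|x|<1,\ (H_1-1)r<y<(H_1+1)r\},
\]
where $H_1\ge2$ is a suitable constant.

\emph{Step 1. A polynomial lower bound.} Let $S\ge2$ and $y_0\ge4S$, and use the variables $\zeta_i=y_0^{-\beta_i}(z_i-z_{0,i})$. Then
\[
\{|\zeta|<S/C\}\subset\cB(z_0,S)\subset\{|\zeta|<CS\}.
\]
For $|\zeta_n|\le y_0/4$, the operator $L$ coincides with a uniformly elliptic operator on $\R^n$ whose coefficients are bounded with all derivatives, uniformly in $y_0$. Solve the Cauchy problem for this operator with a fixed nonnegative bump supported in $\{|\zeta|<1/C\}$. For $t\le2$ the solution and its gradient are $O(e^{-|\zeta|^2/C})$ \cite{Fr}. By the Harnack inequality, the solution is at least $1/C$ on $\cB(z_0,2)$ at $t=2$.

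For large $S$, cut it off inside $\{|\zeta|<S/C\}$ and use \eqref{Duh}. After scaling we obtain \eqref{key} with $\tau=4$. Let $H$ be given by Lemma \ref{doubling}, and put $H_1=4H$ and $z_r=(0,H_1r)$. Cover $\cB_r(z_r,1)$ by a bounded number of balls $\cB_{r/2}(z',1)$. Join their centres to $z_{r/2}$ by chains of bounded $\varrho_{r/2}$-length within $\{y\ge H_1r/2\}$. This gives $m_r(z_r,1)\le Cm_{r/2}(z_{r/2},1)$. Since $\cB_r(z_r,1)\subset F_r$ for small $r$, there is $k$ such that
\begin{equation}\label{poly}
w(F_r)\ge r^k\qquad\text{for }r=2^{-j},\ j\text{ large}.
\end{equation}

\emph{Step 2. An ordinary differential equation.} Let $g$ be smooth in $(0,\infty)$, with $g=O(y^{-b})$ at $0$ and $g=O(e^{-ay})$ at infinity for every $a<1$. The solutions of $v-L_yv=0$ behave like $y^{-\kappa/2}e^{\pm y}$ at infinity. By variation of constants, $v-L_yv=g$ has a solution with $v,v'=O(e^{-ay})$ for every $a<1$. Integrating $(y^\kappa v')'=y^\kappa(v-g)$ over $(y,1)$ and using $\kappa+1\le b$, we find
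\[
|v'(y)|\le Cy^{1-b}(1+|\log y|)\Big(1+\sup_{[y,1]}|v|\Big),\qquad y\le1 .
\]
By Gronwall's lemma, as $y\to0$,
\begin{equation}\label{ode}
v=O(1),\qquad v'=O(y^{1-b}|\log y|).
\end{equation}

Let $v_0=y^{(1-\kappa)/2}K_{(1-\kappa)/2}(y)$, where $K_{(1-\kappa)/2}$ is the Macdonald function. This is the positive decaying solution for $g=0$, and it satisfies \eqref{ode}. For multi-indices $0\ne\sigma\in\mathbb N^N$ we solve recursively
\[
v_\sigma-L_yv_\sigma=2\sum_{i\le N}a_{in}y^{\beta_i}v'_{\sigma-e_i}+\sum_{i,j\le N}a_{ij}y^{\beta_i+\beta_j}v_{\sigma-e_i-e_j},
\]
where terms with a negative index are omitted. By \eqref{ode}, the right-hand side is again $O(y^{-b})$ at $0$.

\emph{Step 3. An upper bound.} Let $\phi\in C_c^\infty(\R^N)$ equal $1$ for $|x|\le1$, and let $\chi\in C_c^\infty([0,1))$ equal $1$ on $[0,1/2]$. Put
\[
U_r=\chi(y)\sum_{|\sigma|\le m}r^{\sum_i\sigma_i(1+\beta_i)}\,v_\sigma(y/r)\,D^\sigma\phi(x).
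\]
For small $r$ we have $U_r=v_0(y/r)\ge1/C$ on $F_r$. In $(1-r^2L)U_r$ the terms containing $D^\sigma\phi$ with $|\sigma|\le m$ cancel, apart from exponentially small terms produced by $\chi$. Hence, on a fixed bounded set containing the support,
\[
|(1-r^2L)U_r|\le C_m\,r^{(m+1)(1-b/2)}\,y^{-b}.
\]

The function $U_r$ need not belong to $\WN$. We therefore replace each $v_\sigma$ on $(0,\eps)$ by the solution of $L_yv=0$ with the same Cauchy data at $\eps$. Its derivative is $(\eps/y)^\kappa v_\sigma'(\eps)$. Since $\kappa+1\le b$, the bounds \eqref{ode} persist uniformly in $\eps$, and for fixed $\eps$ we have $v'/y,\,v''=O(y^{-b})$.

The modified function $U_r^\eps$ thus belongs to $\WN$. It equals $U_r$ for $y>\eps r$, and $|(1-r^2L)U_r^\eps|\le C_ry^{-b}$ for $y<\eps r$, uniformly in $\eps$. By the Hille--Yosida estimate,
\[
\|U_r^\eps\|_{L^p(w)}\le M_0\|(1-r^2L)U_r^\eps\|_{L^p(w)}.
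\]
Letting $\eps\to0$ and using admissibility, we get $w(F_r)^{1/p}\le C_mr^{(m+1)(1-b/2)}$. For large $m$ this contradicts \eqref{poly}.
\end{proof}

\section{Consequences for more general operators}

\begin{proof}[\normalfont\scshape Proof of Theorems A and B]
For $\alpha_n=0$, Theorem B is Theorem \ref{genB}. Theorem A follows from Theorem \ref{genA} and Propositions \ref{necw} and \ref{necc}, since (b) implies (a).

For general $\alpha_n$ we use a power change of variable, as in \cite{MNS-unified,MNS}. Put
\[
q=1-\frac{\alpha_n}2>0,\qquad\tilde y=y^q,\qquad\beta_i=\frac{\alpha_i}{2q}\quad(i\le N).
\]
By \eqref{exps}, $\beta_i>-1$. We have $y^{\alpha_i/2}=\tilde y^{\beta_i}$ for $i\le N$, and
\[
y^{\frac{\alpha_n}2}D_y=qD_{\tilde y},\qquad y^{\alpha_n-1}D_y=\frac q{\tilde y}D_{\tilde y},\qquad y^{\alpha_n}D_{yy}=q^2D_{\tilde y\tilde y}-\frac{\alpha_nq}{2\tilde y}D_{\tilde y}.
\]
So $\cL$ becomes an operator $L$ in which $a_{in}$ ($i\le N$), $a_{nn}$ and $c$ are replaced by $qa_{in}$, $q^2a_{nn}$ and $q(c-\alpha_na_{nn}/2)$. The norms $|Xu|$ and $|\cD u|$ change by bounded factors. With $\tilde\kappa=(\kappa-\alpha_n/2)/q$ and $b=\alpha_*/q$,
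\[
\tilde y^{\tilde\kappa}\,dx\,d\tilde y=q\,d\mu,\qquad\tilde y^{-b}=y^{-\alpha_*},\qquad\tilde\kappa+1-b=\frac{\kappa+1-\alpha_n-\alpha_*}q .
\]
Conditions \eqref{ell} are preserved, with $\tilde\kappa$ and a new $\nu$. Finally $\tilde y_1-\tilde y_0\approx(y_1-y_0)y_1^{-\alpha_n/2}$. So boxes are mapped to sets comparable to boxes of the same size, in the sense of Section 2. All hypotheses and conclusions therefore correspond.
\end{proof}

\begin{cor}
Let $A,c$ be constant and $(m+1)/p>\alpha_*$. The operator \eqref{defL}, with its Sobolev domain, generates a bounded analytic semigroup with maximal regularity in $L^p(y^mdz)$ if and only if \eqref{range} holds.
\end{cor}

\begin{proof}
The weight $y^{m-\kappa+\alpha_n}$ belongs to $A_p$ exactly when $0<(m+1)/p<\kappa+1-\alpha_n$. Apply this with $m$ and with $m-p\alpha_*$, and use Lemma \ref{weights} and Theorem A.
\end{proof}

\begin{os}{\rm
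The conditions are easy to check on examples. Put $\kappa_1=\kappa+1-\alpha_n$.

Let $w\,d\mu$ equal $y^{m_0}dz$ for $y<1$ and $y^{m_1}dz$ for $y>1$. Then (c) reads
\[
\alpha_*<\frac{m_0+1}p<\kappa_1,\qquad0<\frac{m_1+1}p<\kappa_1 .
\]
The estimate \eqref{homog} requires in addition $\alpha_*<(m_1+1)/p$. So for $\alpha_*>0$ the homogeneous estimate can fail although (b) holds. By scaling, this cannot happen for power weights.

Let all exponents be equal and $w\,d\mu=y^m|z|^kdz$. Then (c) reads
\[
\alpha_*<\frac{m+1}p<\kappa_1,\qquad\alpha_*<\frac{m+k+N+1}p<N+\kappa_1 .
\]

The oscillation hypothesis of Theorem B(i) holds, for instance, if the coefficients are uniformly continuous in $x$, uniformly in $y$, and do not depend on $x$ for large $y$.}
\end{os}

\section{Appendix A: Weighted harmonic analysis}

We use the following facts on a space of homogeneous type; see \cite[Chapter I]{ST} and \cite[Section 2]{DK}. Let $w\in A_p$. There are $C,\eta>0$ such that, for every ball $B$ and every measurable $E\subset B$,
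\begin{equation}\label{Ap}
\frac1C\Big(\frac{\mu(E)}{\mu(B)}\Big)^p\le\frac{w(E)}{w(B)}\le C\Big(\frac{\mu(E)}{\mu(B)}\Big)^\eta .
\end{equation}
In particular $w\,d\mu$ is doubling. Moreover $w\in A_{p/s}$ for some $s\in(1,p)$. The uncentred maximal operator $\cM$ is bounded in $L^p(w)$ and, by extrapolation from $p=2$,
\begin{equation}\label{FS}
\Big\|\Big(\sum_j|\cM f_j|^2\Big)^{\frac12}\Big\|_{L^p(w)}\le C\Big\|\Big(\sum_j|f_j|^2\Big)^{\frac12}\Big\|_{L^p(w)} .
\end{equation}
The constants depend on $w$ only through $[w]_{A_p}$. We apply these facts to the boxes $B(z,r)$ and to the cylinders $(t-r^2,t+r^2)\times B(z,r)$.

The generator $L$ of an analytic semigroup on a Banach space $\mathcal X$ has maximal regularity on $(0,T)$ if $u(t)=\int_0^te^{(t-s)L}F(s)\,ds$ satisfies
\[
\|u_t\|_{L^q(0,T;\mathcal X)}+\|Lu\|_{L^q(0,T;\mathcal X)}\le C\|F\|_{L^q(0,T;\mathcal X)}.
\]
This property does not depend on $q\in(1,\infty)$.

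\begin{teo}[{\cite[Theorem 4.2]{Weis}}]\label{Weis}
A bounded analytic semigroup on an $L^p$ space, $1<p<\infty$, has maximal regularity on $(0,\infty)$ if and only if the family $\{e^{tL},\,tLe^{tL}:t>0\}$ is $\mathcal R$-bounded. This means that
\[
\Big\|\Big(\sum_j|T_jf_j|^2\Big)^{\frac12}\Big\|\le C\Big\|\Big(\sum_j|f_j|^2\Big)^{\frac12}\Big\|
\]
for all finite choices of $T_j$ in the family and $f_j$ in $L^p$.
\end{teo}

\section{Appendix B: Interior estimates}

We need an iteration lemma and a special case of a theorem of Dong and Kim.

\begin{lem}[{\cite[Lemma 1.1]{GG}}]\label{absorb}
Let $m\ge0$ be bounded on $[\rho_0,\rho_1]$. If $m(\rho)\le\frac12m(\rho')+K(\rho'-\rho)^{-k}$ whenever $\rho_0\le\rho<\rho'\le\rho_1$, then $m(\rho_0)\le C_kK(\rho_1-\rho_0)^{-k}$.
\end{lem}

\begin{teo}[{\cite[Theorem 6.3]{DK}}]\label{DKthm}
Let $1<p<\infty$, $\nu>0$ and $K\ge1$. There are $\delta_1,\lambda_1,C>0$ with the following property. Let
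\[
\mathcal P=D_t-\sum_{i,j}\hat a_{ij}(\zeta)D_{ij}-\hat c(\zeta)D_n
\]
have real measurable coefficients on $\R^n$, with $\nu I\le(\hat a_{ij})\le\nu^{-1}I$ and $|\hat c|\le\nu^{-1}$. Suppose that, on every cube of side at most $1$, the mean deviation of $\hat a_{ij}$ from its average in $\zeta_1,\dots,\zeta_N$ is at most $\delta_1$. Let $\omega(\zeta)$ have Euclidean $A_p$ constant at most $K$. Then
\[
\big\||u|+|Du|+|D^2u|+|u_t|\big\|_{L^p(\R^{n+1},\omega)}\le C\|(\mathcal P+\lambda_1)u\|_{L^p(\R^{n+1},\omega)}
\]
whenever the left-hand side is finite.
\end{teo}

\begin{proof}[\normalfont\scshape Proof of Lemma \ref{interior}]
The substitution $t'=t+r^2\tau$, $z'_i=z_i+ry^{\beta_i}\zeta_i$ maps $\Pi_\rho=(-\rho^2,\rho^2)\times(-\rho,\rho)^n$ onto $Z_{\rho r}$. On $\Pi_2$ we have $1/2<y'/y<3/2$, and $r^2(D_t-L)$ becomes an operator $\mathcal P$ with
\[
\hat a_{ij}=a_{ij}\,(y'/y)^{\beta_i+\beta_j},\qquad\hat c=cr/y'.
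\]
Subcubes of $(-2,2)^n$ correspond to sets comparable to boxes of size at most $Cr$. So on these subcubes $w$ becomes a Euclidean $A_p$ weight $\omega$, and the partial oscillation of $\hat a_{ij}$ is at most $C\delta_0$. Extend $\omega$ and the coefficients to $\R^n$ by repeated even reflection in the faces of the cube. Both properties are preserved up to a constant. Thus Theorem \ref{DKthm} applies if $\delta_0$ is small.

Let $m(\rho)$ be the norm of $\Phi=|u|+|Du|+|D^2u|+|u_\tau|$ in $L^p(\Pi_\rho,\omega)$. For $1\le\rho<\rho'\le2$ and $d=(\rho'-\rho)/2$, a cut-off gives
\[
m(\rho)\le C\|\mathcal Pu\|_{L^p(\Pi_2,\omega)}+Cd^{-2}\big\||u|+|Du|\big\|_{L^p(\Pi_{\rho+d},\omega)} .
\]
Let $\phi_h=h^{-n-2}\phi(\tau/h^2,\zeta/h)$ be a mollifier with $\supp\phi\subset\Pi_1$. Then $\partial_h\phi_h=\sum_iD_i\phi^i_h+hD_\tau\phi^0_h$, where $\phi^i=-\zeta_i\phi$ and $\phi^0=-2\tau\phi$. Hence $\partial_h(u*\phi_h)$ and $\partial_h(Du*\phi_h)$ are bounded on $\Pi_{\rho+d}$ by $C\cM(\Phi1_{\Pi_{\rho'}})$ for $h\le d$, where $\cM$ is now the Euclidean parabolic maximal operator. Integrating in $h$, we get on $\Pi_{\rho+d}$
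\[
|u|+|Du|\le Ch\,\cM(\Phi1_{\Pi_{\rho'}})+Ch^{-n-3}\|u\|_{L^1(\Pi_2)} .
\]
Choose $h$ to be a small multiple of $d^2$. Lemma \ref{absorb} then yields
\begin{equation}\label{loc}
m(1)\le C\|\mathcal Pu\|_{L^p(\Pi_2,\omega)}+C\omega(\Pi_2)^{1/p}\|u\|_{L^1(\Pi_2)} .
\end{equation}
Scaling back, and using $1/y'\le1/r$, we obtain (i).

For (ii) take $\omega=1$ and $p>n+2$. Estimate \eqref{loc} holds for any two concentric cylinders. The derivatives of $v$ in $\tau,\zeta_1,\dots,\zeta_N$ solve the same equation, so we can apply it to them successively on shrinking cylinders. The Sobolev embedding concludes the proof. In the case of a Neumann condition on $y'=\eps$, we first extend $v$ by even reflection across that plane. The extension solves an equation of the same type, whose coefficients are measurable and depend only on $\zeta_n$.
\end{proof}

\end{document}
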